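\documentclass[letterpaper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage{theorem,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\theoremstyle{change}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\ee}{{\mathfrak e}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\rk}{{\rm rk}_2}
\newcommand{\ur}{{\rm ur}}
\newenvironment{proof}{\vspace{1ex}\noindent{\it Proof.}\ }{\hspace*{\fill}$\square$\vspace{2ex}}
\newtheorem{lemma}{Lemma.}[section]
\newtheorem{theorem}[lemma]{Theorem.}
\newtheorem{proposition}[lemma]{Proposition.}

\begin{document}
\title{Diophantine stability of elliptic curves and $S_4$-quartic fields}
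\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Diophantine stability}
An elliptic curve $E$ over $\Q$ is called Diophantine stable in a number field $K$ if $E(K)=E(\Q)$. The notion is due to Mazur and Rubin \cite{MR2}, who proved stability in many cyclic fields. Call a field of degree $n$ an $S_n$-field if its Galois closure has group $S_n$. Lemke Oliver and Thorne \cite{LT} showed that every $E$ gains rank in infinitely many $S_n$-fields. One expects that every $E$ is also stable in infinitely many of them. For $n=4$, Keliher \cite{Ke} showed that the rank stays the same in infinitely many such fields when $E$ has rank at most one and satisfies some further conditions.

We settle the case $n=4$ for all elliptic curves over $\Q$. With no assumption on the rank, the torsion, the reduction or the Tate--Shafarevich group of $E$, we prove that
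\begin{equation}\label{main-intro}
\#\{S_4\text{-fields } K : |d_K|\leq X,\ E(K)=E(\Q)\}\ \gg_E\ \frac{X^{1/2}}{\log X}
\end{equation}
for large $X$. The fields that we produce all have the same cubic resolvent. The total number of quartic fields with that resolvent has order $X^{1/2}$ (see \cite{CT}). The precise statement is Theorem \ref{main-thm}. The method uses the solvability of $S_4$ and gives nothing for $n\geq5$. It bounds Selmer groups, and we do not prove that the corresponding twisted $L$-values are non-zero.

\subsection{Twists of square norm}
Let $R$ be a non-Galois cubic field. A non-trivial class $\delta\in R^\times/R^{\times2}$ of square norm determines an $S_4$-field $K_\delta$ with resolvent $R$, and
$${\rm rank}\,E(K_\delta)={\rm rank}\,E(\Q)+{\rm rank}\,E^\delta(R).$$
So we need a quadratic twist of rank zero over $R$. The classes of square norm have density zero, and theorems on the distribution of all quadratic twists say nothing about them.

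We build $\delta$ from ideals of the form $\ell\p^{-1}$, where $\p$ is a prime of degree one above the rational prime $\ell$. If $\ell\p^{-1}$ is a product of two primes, then ramifying there removes Selmer classes that come from $\Q$. If $\ell\p^{-1}$ is a prime of degree two, then it does not see the classes that come from $\Q$, but on the remaining classes its Frobenius element can be prescribed as freely as that of a general prime. Hence, once the classes from $\Q$ are gone, we can change one local condition at a time and keep the norm a square.

\subsection{Lowering the Selmer rank}
We show in Theorem \ref{small-thm} that the corank of the $2^\infty$-Selmer group of $E^\delta$ over $R$ can be brought down to $0$ or $1$. The argument depends on the $2$-power isogeny class of $E$.

{\it Irreducible case}: If $E$ has no rational point of order two, then a single prime of degree two lowers the $2$-Selmer rank by two.

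{\it Single isogeny case}: If the class consists of two curves, we first make the Selmer group of one of the two isogenies as small as possible. We then lower the $2$-Selmer rank using primes that do not affect this group.

{\it Full $2$-torsion case}: Otherwise, we move to a curve in the class all of whose Tamagawa ratios are at most one. Three primes of degree two lower its $2$-Selmer rank, unless the Selmer group comes from an isogeny. In that event a preliminary twist removes the obstruction.

\subsection{Choice of the cubic resolvent}
For our classes $\delta$, the corank has the same parity as that of $E$ over $R$. So $R$ must be chosen to make the latter even. If $E$ has root number $+1$, we use a totally real field and the known cases of the $2$-parity conjecture. If the root number is $-1$, we use a complex cubic field. To our knowledge the $2$-parity conjecture is open over such fields, so we construct a special one, over which the parity can be read off from a Heegner point.

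\subsection{Previous work}
The closest earlier result is that of \cite{Ke}, which also proceeds by controlling $2$-Selmer groups in quadratic extensions. The technique of lowering a Selmer rank by switching local conditions at well chosen primes is that of Mazur and Rubin \cite{MR1}. For the family of all quadratic twists, curves with rational $2$-torsion were studied by Swinnerton-Dyer \cite{SD}, Kane \cite{Ka} and Klagsbrun \cite{Kl}, under restrictions on cyclic $4$-isogenies. Smith \cite{Sm} treats all curves over $\Q$, and the idea of letting the Tamagawa ratios select a curve in the isogeny class appears in his work. In Section \ref{parity-sec} we pass from the trivial character to a cubic character by a norm relation. Arguments of this kind are due, for modular symbols, to Fearnley, Kisilevsky and Kuwata \cite{FKK} and to Kriz and Nordentoft \cite{KN}.

\subsection{Structure of the paper}
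Section \ref{prelim-sec} fixes notation and proves the basic inequality for Selmer groups of twists. Section \ref{twist-sec} constructs classes of square norm and removes the Selmer classes that come from $\Q$. The three cases above are treated in Section \ref{lower-sec}. The cubic field is chosen in Section \ref{parity-sec}, and (\ref{main-intro}) is proved in Section \ref{main-sec}.

\section{Preliminaries}\label{prelim-sec}
\subsection{Set-up}
Let $E/\Q$ be an elliptic curve of conductor $N$, and let $\Sigma$ consist of $\infty$ and the primes dividing $6N$. Let $\EE$ be the finite set of curves over $\Q$ that are linked to $E$ by a $\Q$-isogeny of $2$-power degree. Let $F$ be the compositum of the fields $\Q(A[2])$ for $A\in\EE$. It is unramified outside $\Sigma$. We write $G_k$ for the absolute Galois group of a field $k$, and $\rk(A/k)$ for the $\Z_2$-corank of the $2^\infty$-Selmer group of $A$ over $k$. This corank is an isogeny invariant and is at least the rank of $A(k)$. Dimensions are over $\F_2$.

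Until the end of Section \ref{lower-sec}, $R$ is a cubic field whose discriminant $d_R$ satisfies
\begin{equation}\label{R-cond}
d_R\text{ has odd valuation at some prime }\ell_0\notin\Sigma.
\end{equation}
Then the Galois closure $\tilde R$ has group $S_3$. Its Galois subfields other than $\Q$ contain $\sqrt{d_R}$. So $\tilde R$ is linearly disjoint from every Galois extension of $\Q$ that is unramified at $\ell_0$. In particular $A(R)[2]=A(\Q)[2]$ for $A\in\EE$.

Let $M$ be either $\F_2$ or $A[2]$ with $A\in\EE$. We call a class in $H^1(R,M)$ {\it rational} if it is the restriction of a class in $H^1(\Q,M)$. Since $[R:\Q]$ is odd, every $c\in H^1(R,M)$ is uniquely the sum of a rational class and a class $c^0$ with trivial corestriction to $\Q$. We identify $H^1(R,\F_2)$ with $R^\times/R^{\times2}$, written multiplicatively, and put
$$\NN=\ker\big(N_{R/\Q}:R^\times/R^{\times2}\rightarrow\Q^\times/\Q^{\times2}\big).$$
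Thus $u^0=uN_{R/\Q}(u)\in\NN$ for $u\in R^\times/R^{\times2}$.

\begin{lemma}\label{visible}
Let $L\supset F$ be a finite Galois extension of $\Q$ that is unramified at $\ell_0$.
\begin{enumerate}
\item[i)] The kernel of $H^1(R,M)\rightarrow H^1(LR,M)$ consists of rational classes.
\item[ii)] No non-trivial element of $\NN$ becomes a square in $L\tilde R$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel in i) is inflated from $\Gal(LR/R)=\Gal(L/\Q)$, which proves i). If $u\in\NN$ is a square in $L\tilde R=LR(\sqrt{d_R})$, then $u$ or $ud_R$ is a square in $LR$. In the second case, taking norms shows that $d_R$ is a square in $L$, which is false. In the first case $u$ is rational by i), and hence trivial.
\end{proof}

\begin{lemma}\label{quartic}
Let $1\neq\delta\in\NN$, and let $\delta_1,\delta_2,\delta_3$ be the conjugates of a representative. The field $\tilde K_\delta=\tilde R(\sqrt{\delta_1},\sqrt{\delta_2})$ has Galois group $S_4$ over $\Q$. It is the Galois closure of a quartic field $K_\delta$ with cubic resolvent $R$, and ${\rm Res}_{K_\delta/\Q}E$ is isogenous to $E\times{\rm Res}_{R/\Q}E^\delta$.
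\end{lemma}
\begin{proof}
The action of $G_\Q$ on the six numbers $\pm\sqrt{\delta_i}$ defines a representation on $\Q^3$ by signed permutation matrices. It is induced from the quadratic character of $G_R$ attached to $\delta$. The product of the three square roots is rational, so each matrix has an even number of minus signs. The matrices of this kind form a group $S_4$. The image of $G_\Q$ surjects onto $S_3$, and it meets the normal four-group non-trivially by Lemma \ref{visible} ii). So the image is $S_4$. It permutes the four vectors $(\pm1,\pm1,\pm1)$ with an even number of minus signs. Let $K_\delta$ be the fixed field of the stabilizer of one of them. The permutation representation on these vectors is $\Q\oplus\Q^3$, and this gives the isogeny.
\end{proof}

\subsection{Selmer groups of twists}
Let $A\in\EE$, and let $\psi$ be either multiplication by $2$ on $A$ or a $2$-isogeny $\phi:A\rightarrow A'$ over $\Q$. For $\delta\in R^\times/R^{\times2}$, the twist of $\psi$ by $\delta$ has the same kernel $A[\psi]$. Let $\LL_v(\psi,\delta)\subset H^1(R_v,A[\psi])$ be the image of its local Kummer map, and let $\Sel(\psi,\delta)\subset H^1(R,A[\psi])$ be its Selmer group. For $\psi=2$ we write $\LL_v(A,\delta)$ and $\Sel(A,\delta)$. Put
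$$s(A,\delta)=\dim\Sel(A,\delta)-\dim A(\Q)[2].$$
This is the dimension of the $2$-torsion of the $2^\infty$-Selmer group of $A^\delta$ over $R$. Since the Cassels--Tate pairing is alternating, we have
\begin{equation}\label{s-rk}
\rk(E^\delta/R)\leq s(A,\delta),\qquad \rk(E^\delta/R)\equiv s(A,\delta)\pmod2.
\end{equation}
Let $m$ be a point of $A[2]$ over an extension $k$ of $R$, and let $c_m\in H^1(k,A[2])$ be its Kummer class on $A$. Computing the cocycle on a point $Q$ with $2Q=m$, we see that its Kummer class on $A^\delta$ is
\begin{equation}\label{torsion-class}
c_m+\delta\otimes m.
\end{equation}
For $m\in A(\Q)[2]$ and $k=R$, the class $c_m$ is rational, and we call (\ref{torsion-class}) the {\it torsion class} of $m$.

Let $\phi:A\rightarrow A'$ be a $2$-isogeny, and let $\Delta,\Delta'$ be the square classes of the discriminants of $A,A'$. The class $\Delta$ is trivial exactly when $A$ has full rational $2$-torsion. There is an exact sequence
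\begin{equation}\label{exact}
0\rightarrow\langle\Delta\rangle\rightarrow\Sel(\phi,\delta)\rightarrow\Sel(A,\delta)\rightarrow\Sel(\hat\phi,\delta).
\end{equation}
We write $c\mapsto\bar c$ for the last map. It sends the torsion class of the generator of $A[\phi]$ to $\Delta'$ (see \cite[X.4.9]{Si}). The formula of Cassels \cite{Ca} for the Tamagawa ratio reads
\begin{equation}\label{cassels}
t(\phi,\delta):=\dim\Sel(\phi,\delta)-\dim\Sel(\hat\phi,\delta)=\sum_v\big(\dim\LL_v(\phi,\delta)-1\big).
\end{equation}

\begin{lemma}\label{local}
Let $v$ be a prime of $R$ not above $\Sigma$, and put $h_v(A)=\dim A(R_v)[2]$. If $\delta$ has even valuation at $v$, then $\LL_v(\psi,\delta)$ is the unramified subgroup $H^1_\ur$. If $\delta$ has odd valuation at $v$, then the following hold.
\begin{enumerate}
\item[i)] $\LL_v(A,\delta)\cap H^1_\ur=0$.
\item[ii)] $\dim\LL_v(\phi,\delta)=1+h_v(A')-h_v(A)$.
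\item[iii)] If $h_v(A)=2$, then $\LL_v(\phi,\delta)\cap H^1_\ur=0$.
\item[iv)] If $h_v(A)=h_v(A')=1$, then $\LL_v(\phi,\delta)=H^1_\ur$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the valuation is even, then $A^\delta$ has good reduction and the statement is standard. Suppose that it is odd. Then some element of inertia acts as $-1$ on the $2$-adic Tate module of $A^\delta$. So $A^\delta(R_v)$ is the product of $A(R_v)[2]$ and a uniquely $2$-divisible group, and likewise for $A'$. This gives ii). It also shows that $\LL_v(A,\delta)$ consists of the classes (\ref{torsion-class}) with $m\in A(R_v)[2]$. These are ramified for $m\neq0$, which gives i). If $h_v(A)=2$, then $H^1(R_v,A[\phi])$ injects into $H^1(R_v,A[2])$, so iii) follows from i). In iv), the group $\LL_v(\phi,\delta)$ has dimension one and contains $\Delta$, which is the non-trivial unramified class.
\end{proof}

\subsection{Basic inequality}
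The next lemma is a form of the duality argument in \cite[Section 3]{MR1}. For $\psi=2$, the dual isogeny $\hat\psi$ is again $2$.

\begin{lemma}\label{basic}
Let $\delta,\delta'\in R^\times/R^{\times2}$. Let $T$ be a finite set of primes of $R$, not above $\Sigma$, at which $\delta$ has even valuation. Assume that $\LL_v(\psi,\delta')=\LL_v(\psi,\delta)$ for $v\notin T$, and that $\LL_v(\psi,\delta')\cap H^1_\ur=0$ for $v\in T$. Let $r$ and $\hat r$ be the dimensions of the images of $\Sel(\psi,\delta)$ and $\Sel(\hat\psi,\delta)$ under localization at $T$. Then
$$\dim\Sel(\psi,\delta')\leq\dim\Sel(\psi,\delta)+\sum_{v\in T}\dim A(R_v)[\psi]-r-\hat r.$$
\end{lemma}
\begin{proof}
Consider the map from $\Sel(\psi,\delta')$ to $\bigoplus_{v\in T}H^1(R_v,A[\psi])/H^1_\ur$. A class in its kernel is trivial at all $v\in T$ and lies in $\Sel(\psi,\delta)$. So the kernel has dimension $\dim\Sel(\psi,\delta)-r$. The target is dual to $\bigoplus_{v\in T}H^1_\ur(R_v,\ker\hat\psi)$ and has dimension $\sum_{v\in T}\dim A(R_v)[\psi]$. Outside $T$, the local conditions for $\Sel(\psi,\delta')$ and $\Sel(\hat\psi,\delta)$ are orthogonal. By global reciprocity, the image of our map annihilates the localization of $\Sel(\hat\psi,\delta)$. So it has codimension at least $\hat r$.
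\end{proof}

\section{Construction of twists of square norm}\label{twist-sec}
We first describe the ideals at which our classes will ramify. We then single out a set of classes whose $2$-Selmer groups contain no non-zero rational class.

\subsection{Blocks}
Let $S_0$ be the union of $\Sigma$ and the primes dividing $d_R$. A {\it block} over a prime $\ell\notin S_0$ is an ideal $\dd=\ell\p^{-1}$, where $\p$ is a prime of $R$ of degree one above $\ell$. It has norm $\ell^2$. We call $\dd$ {\it split} if it is a product of two primes, and {\it inert} if it is prime.

Suppose that a fixed decomposition group at $\ell$ acts trivially on $M$. If $c\in H^1(R,M)$ is unramified at a prime $\q$ above $\ell$, we write $c(\q)\in M$ for its value on Frobenius. We extend this notation additively to products of primes.

Let $S\supset S_0$ be a finite set of places of $\Q$. Let $U_S\subset R^\times/R^{\times2}$ be the finite group of classes with even valuation at all primes not above $S$, and put $\NN_S=U_S\cap\NN$. The {\it type} of a block $\dd$ over a prime outside $S$ is the linear form $u\mapsto u(\dd)$ on $\NN_S$. Rational elements of $U_S$ vanish on $\dd$, since its norm is a square. Hence $u(\dd)=u^0(\dd)$ for $u\in U_S$.

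\begin{lemma}\label{generator}
Let $\dd_1,\ldots,\dd_j$ be blocks over distinct primes outside $S$, whose types have sum zero. Then there is $\pi\in\NN$ which is a square at all places above $S$, and which has odd valuation exactly at the primes dividing $\dd_1\cdots\dd_j$.
\end{lemma}
\begin{proof}
The quadratic characters of $G_R$ unramified outside $S$ form the group $U_S$, and all of them vanish on $\dd_1\cdots\dd_j$. Take an idele which is a uniformizer at the primes dividing this ideal and is $1$ elsewhere. By class field theory, it is the product of an element $\pi\in R^\times$, a square, and a unit idele which is $1$ above $S$. So $\pi$ has the stated local properties. Its norm is positive and has even valuation at every prime, so it is a square.
\end{proof}

\begin{lemma}\label{split}
Let $L$ be as in Lemma \ref{visible}, let $g\in\Gal(L/\Q)$, and let $\lambda_1,\lambda_2$ be linear forms on $\NN_S$. For a set of primes $\ell$ of positive density, the Frobenius class of $\ell$ in $L$ contains $g$, and there is a split block $\q_1\q_2$ over $\ell$ with $u(\q_i)=\lambda_i(u)$ for $i=1,2$ and all $u\in\NN_S$.
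\end{lemma}
\begin{proof}
Let $\iota_1,\iota_2,\iota_3$ be the embeddings of $R$ into $\tilde R$. Suppose that $u,u'\in\NN_S$ and that $\iota_1(u)\iota_2(u')$ is a square in $L\tilde R$. Multiply it by its image under the automorphism over $L$ that exchanges $\iota_2$ and $\iota_3$. We find that $\iota_2(u')\iota_3(u')$ is a square, and hence so is $\iota_1(u')$. Lemma \ref{visible} ii) gives $u'=1$, and then $u=1$.

By Kummer theory, there is therefore an element of $G_\Q$ which equals $g$ on $L$, is trivial on $\tilde R$, and multiplies $\sqrt{\iota_i(u)}$ by $(-1)^{\lambda_i(u)}$ for $i=1,2$ and all $u\in\NN_S$. Now apply the Chebotarev theorem.
\end{proof}

\begin{lemma}\label{inert}
Let $c_1,\ldots,c_j\in H^1(R,M)$ and $g\in G_{FR}$. For a set of primes $\ell$ of positive density, $\ell$ splits completely in $F$, and there is an inert block $\dd$ over $\ell$ such that, for a suitable decomposition group at $\ell$,
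$$c_i(\dd)=c_i^0(g)\qquad\text{for all }i.$$
In particular, every linear form on $\NN_S$ is the type of such a block for a set of $\ell$ of positive density.
\end{lemma}
\begin{proof}
The classes $c_i^0$ restrict to homomorphisms on $G_{FR}$. They cut out a multiquadratic extension $\Omega$ of $FR$, Galois over $R$. Since $F\otimes R=FR$, every character of $\Gal(\Omega/FR)$ has trivial corestriction to $F$. The character attached to $d_R$ does not, so $\sqrt{d_R}\notin\Omega$. Choose $g'\in G_{FR}$ which agrees with $g$ on $\Omega$ and moves $\sqrt{d_R}$.

Let $\p$ be a prime of $R$ of degree one and large norm $\ell$, with Frobenius $g'$ in $\Omega(\sqrt{d_R})$. Then $\ell$ splits completely in $F$, and $d_R$ is not a square modulo $\ell$. So $\dd=\ell\p^{-1}$ is prime. Local corestriction preserves the value of an unramified homomorphism on Frobenius. As $c_i^0$ has trivial corestriction, we get $c_i^0(\p)+c_i^0(\dd)=0$. The rational part of $c_i$ vanishes on $\dd$, because the Frobenius of $\dd$ is the square of that of $\ell$. Hence $c_i(\dd)=c_i^0(\p)=c_i^0(g)$. The last statement follows because $\NN_S$ injects into $H^1(FR,\F_2)$, by Lemma \ref{visible}.
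\end{proof}

All inert blocks used below come from Lemma \ref{inert}. So they satisfy $h_\dd(A)=2$ for all $A\in\EE$.

\subsection{Admissible classes}
For a $2$-isogeny $\phi$ between curves in $\EE$, let $t_\Sigma(\phi)$ be the contribution of the places above $\Sigma$ to the sum (\ref{cassels}) for $\delta=1$. Fix an integer $n\geq1$ that exceeds all the numbers $|t_\Sigma(\phi)|$. Let $L_\Sigma$ be the maximal multiquadratic extension of $F$ unramified outside $\Sigma$. It is finite and Galois over $\Q$.

By Lemma \ref{split}, with $S=S_0$, we can fix split blocks $\ee_1,\ldots,\ee_J$ of type zero over distinct primes, such that every conjugacy class of $\Gal(L_\Sigma/\Q)$ is the Frobenius class of at least $n$ of these primes. We call $\delta\in\NN$ {\it admissible} if it has the following two properties.
\begin{itemize}
\item It is a square at all places above $S_0$.
\item The product of the primes at which it has odd valuation is a product of blocks over distinct rational primes, and $\ee_1,\ldots,\ee_J$ are among these blocks.
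\end{itemize}
Admissible classes exist by Lemma \ref{generator}. For such a class, let $S(\delta)$ be the union of $S_0$ and the primes below its blocks. We write $v\mid\delta$ if $\delta$ has odd valuation at $v$. By (\ref{cassels}) and Lemma \ref{local},
\begin{equation}\label{t-formula}
t(\phi,\delta)=t_\Sigma(\phi)+\sum_{v\mid\delta}\big(h_v(A')-h_v(A)\big).
\end{equation}

\begin{proposition}\label{admissible}
Let $\delta$ be admissible and let $A\in\EE$.
\begin{enumerate}
\item[i)] The only rational class in $\Sel(A,\delta)$ is zero.
\item[ii)] For a $2$-isogeny $\phi:A\rightarrow A'$, the rational classes in $\Sel(\phi,\delta)$ form the group $\langle\Delta\rangle$.
\item[iii)] We have $\rk(E^\delta/R)\equiv\rk(E/R)\pmod2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c\in H^1(\Q,A[2])$ restrict to an element of $\Sel(A,\delta)$. Above each prime $\ell\notin\Sigma$ there is a prime of $R$ with odd ramification index at which $\delta$ has even valuation. The local condition there is the unramified one. So $c$ is unramified at $\ell$, and hence is inflated from $\Gal(L_\Sigma/\Q)$. At a prime dividing $\ee_i$, the completion of $R$ is a completion of $\Q$, and Lemma \ref{local} i) shows that $c$ vanishes there. So $c$ is trivial on every cyclic subgroup of $\Gal(L_\Sigma/\Q)$. Its restriction to $\Q(A[2])$ is a homomorphism, and is therefore zero. Thus $c$ is inflated from a subgroup of $S_3$, and is trivial on the cyclic subgroups of that group. These include a Sylow $2$-subgroup, so $c=0$. This proves i), and ii) follows from i) and (\ref{exact}).

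For iii) we use the congruence of Kramer \cite{Kr}, in the form of \cite[Theorem 2.7, Lemmas 2.10 and 2.11]{MR1}. For a class $\delta$ which is a square at all places above $2N\infty$, it states that
$$\dim\Sel(E,\delta)\equiv\dim\Sel(E,1)+\sum_{v\mid\delta}h_v(E)\pmod2.$$
The two primes of a split block contribute equally. At an inert block, Frobenius acts on $E[2]$ as a square in $S_3$, so $h_v(E)$ is $0$ or $2$. Hence the sum is even, and iii) follows from (\ref{s-rk}).
\end{proof}

\section{Lowering the Selmer rank}\label{lower-sec}
In this section $\delta$ is admissible and $S=S(\delta)$. All Selmer classes attached to $\delta$ are unramified outside $S$. To {\it twist by} blocks over distinct primes outside $S$, whose types have sum zero, means to replace $\delta$ by $\delta\pi$ with $\pi$ as in Lemma \ref{generator}. The class $\delta\pi$ is again admissible, and the local conditions change only at the primes dividing the new blocks. For $\psi=2$, Lemma \ref{basic} applies with $T$ the set of these primes. It gives
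\begin{equation}\label{step}
s(A,\delta\pi)\leq s(A,\delta)+\sum_{v\in T}h_v(A)-2r,
\end{equation}
where $r$ is the dimension of the localization of $\Sel(A,\delta)$ at $T$.

\subsection{The irreducible case}
\begin{proposition}\label{case1}
If $E(\Q)[2]=0$, then there is an admissible $\delta$ with $s(E,\delta)\leq1$.
\end{proposition}
\begin{proof}
The $G_R$-module $M=E[2]$ is irreducible. Suppose that $c,c'\in\Sel(E,\delta)$ are linearly independent. By Proposition \ref{admissible} i) and Lemma \ref{visible}, the homomorphisms $c^0,c'^0:G_{FR}\rightarrow M$ are linearly independent. The image of $(c^0,c'^0)$ is a $G_R$-submodule of $M^2$. So it is either $M^2$ or the graph of an element $\theta\neq0,1$ of the field ${\rm End}_{G_R}(M)$. In both cases it contains a pair which is a basis of $M$.

By Lemma \ref{inert}, there is an inert block $\dd_1$ such that $c(\dd_1),c'(\dd_1)$ is a basis of $M$. By Lemma \ref{split}, there is a split block $\dd_2$ of the same type whose Frobenius has order three on $M$. The primes dividing $\dd_2$ have $h_v(E)=0$. Twist by $\dd_1,\dd_2$. Then (\ref{step}) gives $s(E,\delta\pi)\leq s(E,\delta)+2-4$. We repeat this until $s\leq1$.
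\end{proof}

\subsection{The single isogeny case}
Assume that every curve in $\EE$ has exactly one rational point of order two. Then $\EE=\{A,A'\}$, with a $2$-isogeny $\phi:A\rightarrow A'$, and neither $\Delta$ nor $\Delta'$ is a square. Call a split block over $\ell$ {\it silent} if both $\Delta$ and $\Delta'$ are non-squares modulo $\ell$. Silent blocks of every type exist by Lemma \ref{split}. Let $v$ divide a silent block. By Lemma \ref{local} iv), twisting does not change the local condition for $\phi$ at $v$. Also, the group $H^1_\ur(R_v,A[2])=A[2]/A[\phi]$ has dimension one, and the localization of an unramified class $c$ is given by $\bar c(v)$.

\begin{proposition}\label{case2}
After possibly exchanging $A$ and $A'$, there is an admissible $\delta$ with $s(A,\delta)\leq1$.
\end{proposition}
\begin{proof}
Start with any admissible $\delta$, and name the curves so that $t(\phi,\delta)\leq0$. By (\ref{t-formula}), twisting by inert and silent blocks does not change $t$.

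Suppose first that $\Sel(\phi,\delta)\neq\langle\Delta\rangle$. Then both $\Sel(\phi,\delta)$ and $\Sel(\hat\phi,\delta)$ have dimension at least two. By Proposition \ref{admissible} ii), they contain non-rational classes $a$ and $b$ respectively. Choose a linear form $\lambda$ on $\NN_S$ with $\lambda(a^0)=\lambda(b^0)=1$. Twist by an inert block $\dd$ and a silent block, both of type $\lambda$. Lemma \ref{basic}, with $\psi=\phi$ and $T=\{\dd\}$, shows that $\dim\Sel(\phi,\delta)$ drops. So we may assume that $\Sel(\phi,\delta)=\langle\Delta\rangle$. By (\ref{exact}), the map $c\mapsto\bar c$ is then injective on $\Sel(A,\delta)$.

Suppose now that $s(A,\delta)\geq2$. The image of this map has dimension at least three, and its rational classes form the group $\langle\Delta'\rangle$. So it contains $\Delta'$ and two classes $a,b$ such that $a^0,b^0$ are independent. Choose linear forms $\lambda,\mu$ on $\NN_S$ with
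$$\lambda(a^0)=1,\qquad\lambda(b^0)=0,\qquad\mu(b^0)=1.$$
One of $N_{R/\Q}(b)$ and $d_RN_{R/\Q}(b)$ has even valuation at $\ell_0$. Let $L$ be obtained by adjoining its square root to $F$, and let $g\in\Gal(L/\Q)$ move both $\sqrt\Delta$ and $\sqrt{\Delta'}$. Lemma \ref{split} gives silent blocks $\q_1\q_2$ and $\q_3\q_4$ over distinct primes, both with Frobenius $g$, such that $\q_1,\ldots,\q_4$ induce the forms $0,\lambda,\mu,\mu+\lambda$ on $\NN_S$. Both blocks have type $\lambda$, so we may twist by them.

Since $d_R$ is a square at the four primes, the rational part of $b$ takes the same value $y$ at all of them. So the values of $\Delta'$, $b$ and $a$ at these primes have the form
$$(1,1,1,1),\qquad(y,y,y+1,y+1),\qquad(x,x+1,*,*).$$
These vectors are independent, and (\ref{step}) gives $s(A,\delta\pi)\leq s(A,\delta)+4-6$. As only silent blocks were used, we still have $\Sel(\phi,\delta\pi)=\langle\Delta\rangle$. We repeat this until $s\leq1$.
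\end{proof}

\subsection{The full $2$-torsion case}
Assume that some curve in $\EE$ has full rational $2$-torsion.

\begin{lemma}\label{sink}
Let $\delta$ be admissible. There is $A\in\EE$ with full rational $2$-torsion such that $t(\phi,\delta)\leq0$ for all three $2$-isogenies $\phi:A\rightarrow A'$. The inequality is strict if $\Delta'$ is not a square.
\end{lemma}
\begin{proof}
Let $B\in\EE$ have exactly one rational point of order two, and let $\phi_B:B\rightarrow B'$ be the corresponding isogeny. Then $B'$ has full rational $2$-torsion, since otherwise $\EE=\{B,B'\}$. So every term of the sum in (\ref{t-formula}) for $\phi_B$ is non-negative, and the blocks $\ee_i$ contribute at least $2n$. Hence $t(\phi_B,\delta)>0$.

Now start at $E$ and follow rational $2$-isogenies with $t>0$ for as long as possible. The dual of such an isogeny has $t<0$, so the path never backtracks and its composite is cyclic. The degrees of cyclic rational isogenies from $E$ are bounded, so the path ends at a curve $A$. By the first paragraph, $A$ has full rational $2$-torsion. If $\Delta'$ is not a square, the first paragraph with $B=A'$ gives $t(\phi,\delta)=-t(\hat\phi,\delta)<0$.
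\end{proof}

Fix $\delta$ and $A$ as in the lemma, and put $M=A[2]$. In this subsection we twist only by inert blocks. By (\ref{t-formula}), the conclusion of the lemma then continues to hold for the same curve $A$.

We have $H^1(R,M)=(R^\times/R^{\times2})\otimes M$. Let
$$V(\delta)\subset(\NN_S/\langle\delta\rangle)\otimes M$$
be the image of $\Sel(A,\delta)$ under $c\mapsto c^0$. By (\ref{torsion-class}) and Proposition \ref{admissible} i), the kernel of this map is the group of torsion classes. So $\dim V(\delta)=s(A,\delta)$. For a line $C\subset M$, we call $\delta$ {\it $C$-degenerate} if $V(\delta)\subset(\NN_S/\langle\delta\rangle)\otimes C$. Note that, for $c\in\Sel(A,\delta)$ and an inert block $\dd$ of type $\lambda$, we have $c(\dd)=(\lambda\otimes1)(c^0)$.

\begin{lemma}\label{nondeg}
If $s(A,\delta)\geq2$ and $\delta$ is not $C$-degenerate for any $C$, then we can twist by three inert blocks so that $s(A,\delta\pi)\leq s(A,\delta)-2$.
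\end{lemma}
\begin{proof}
The linear forms $\lambda$ on $\NN_S/\langle\delta\rangle$ give a vector space of maps $\lambda\otimes1:V(\delta)\rightarrow M$, whose kernels have trivial intersection. Suppose that none of them is surjective. If two maps of rank one have a sum of rank at most one, then they have the same kernel or the same image. It follows that our non-zero maps all have the same kernel, or all have the same image. The first is impossible since $\dim V(\delta)\geq2$, and the second is excluded by hypothesis.

So there is a linear form $\lambda_2$ on $\NN_S$, with $\lambda_2(\delta)=0$, which maps $V(\delta)$ onto $M$. Choose $\lambda_1$ with $\lambda_1(\delta)=1$, and twist by inert blocks of types $\lambda_1,\lambda_2,\lambda_1+\lambda_2$. At the first two blocks, the torsion classes take the values $M\times0$. Hence $r\geq4$, and (\ref{step}) gives $s(A,\delta\pi)\leq s(A,\delta)+6-8$.
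\end{proof}

\begin{lemma}\label{deg}
Suppose that $s(A,\delta)\geq2$ and that $\delta$ is $C$-degenerate. Then we can twist by three inert blocks so that $s(A,\delta\pi)\leq s(A,\delta)$ and, if equality holds, $\delta\pi$ is not degenerate for any line.
\end{lemma}
\begin{proof}
Let $m_0$ generate $C$, and let $\phi:A\rightarrow A'$ have kernel $C$. By (\ref{exact}), the map $a\mapsto a\otimes m_0$ embeds $\Sel(\phi,\delta)$ in $\Sel(A,\delta)$. Put $e=1$ if $\Delta'$ is a square, and $e=0$ otherwise. The torsion class $c$ of a point outside $C$ has $\bar c^{\,0}=\delta$, and the torsion class of $m_0$ has $\bar c=\Delta'$. So the torsion classes in the image of $\Sel(\phi,\delta)$ form a group of dimension $e$.

Let $c\in\Sel(A,\delta)$. By degeneracy, $\bar c^{\,0}\in\langle\delta\rangle$. After adding a torsion class, $\bar c$ is rational, and so lies in $\langle\Delta'\rangle$ by Proposition \ref{admissible} ii). After adding another, $\bar c$ is trivial. Thus $\Sel(\phi,\delta)$ maps onto $V(\delta)$, and
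\begin{equation}\label{deg-dim}
\dim\Sel(\phi,\delta)=s(A,\delta)+e.
\end{equation}
This holds for every admissible class that is $C$-degenerate. By Proposition \ref{admissible} ii), the image of $\Sel(\hat\phi,\delta)$ in $\NN_S$ has dimension
$$\dim\Sel(\hat\phi,\delta)-(1-e)=s(A,\delta)+2e-1-t(\phi,\delta).$$
By Lemma \ref{sink}, this is at least $s(A,\delta)\geq2$. The image contains $\delta$. So we can choose $b\in\Sel(\hat\phi,\delta)$ with $b^0\notin\langle\delta\rangle$. We also choose $a_1,a_2\in\Sel(\phi,\delta)$ such that $\delta,a_1^0,a_2^0$ are independent.

Take a linear form $\lambda_2$ with $\lambda_2(\delta)=0$ and $\lambda_2(a_1^0)=\lambda_2(b^0)=1$. Replacing $a_2$ by $a_1a_2$ if necessary, we may assume that $\lambda_2(a_2^0)=0$. Take $\lambda_1$ with $\lambda_1(\delta)=\lambda_1(a_2^0)=1$. Twist by inert blocks of types $\lambda_1,\lambda_2,\lambda_1+\lambda_2$.

The localizations of $\Sel(\phi,\delta)$ and $\Sel(\hat\phi,\delta)$ at these blocks both have dimension two. The torsion classes and $a_1\otimes m_0$ show that the localization of $\Sel(A,\delta)$ has dimension at least three. So Lemma \ref{basic} gives
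$$s(A,\delta\pi)\leq s(A,\delta),\qquad\dim\Sel(\phi,\delta\pi)\leq\dim\Sel(\phi,\delta)-1.$$
If equality holds in the first inequality, then (\ref{deg-dim}) fails for $\delta\pi$, and so $\delta\pi$ is not $C$-degenerate.

Finally, consider the class $\pi a_2\otimes m_0$. At the places above $S$ it equals $a_2\otimes m_0$. At the three new blocks, $a_2$ and $\delta$ have the same square class and the rational class $c_{m_0}$ vanishes. So there it equals the torsion class of $m_0$ for $\delta\pi$. At all other primes it is unramified. Hence it lies in $\Sel(A,\delta\pi)$. Its image in $V(\delta\pi)$ is $\pi a_2^0\otimes m_0$. This is non-zero, because $\pi a_2^0$ is ramified at the new blocks and $a_2^0\neq\delta$. So $\delta\pi$ is not degenerate for any line other than $C$.
\end{proof}

\subsection{Twists of corank at most one}
The three cases cover all elliptic curves over $\Q$, and together they give the following result.

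\begin{theorem}\label{small-thm}
Let $E/\Q$ be any elliptic curve and let $R$ satisfy (\ref{R-cond}). There are a finite set $S_1$ and a set of primes $\ell$ of positive density with the following property. For each of these $\ell$ there is an admissible class $\delta_\ell$ with $\ell\in S(\delta_\ell)\setminus S_0$ and $S(\delta_\ell)\subset S_1\cup\{\ell\}$, such that
$$\rk(E^{\delta_\ell}/R)=\begin{cases}0&\text{if }\rk(E/R)\text{ is even};\\1&\text{if }\rk(E/R)\text{ is odd}.\end{cases}$$
\end{theorem}
\begin{proof}
By Propositions \ref{case1} and \ref{case2}, and by repeated use of Lemmas \ref{nondeg} and \ref{deg}, there are $A\in\EE$ and an admissible $\delta$ with $s(A,\delta)\leq1$. We twist once more, as follows.
\begin{itemize}
\item In the irreducible case, use a split block of type zero whose Frobenius has order three on $E[2]$. Here $\sum h_v=0$.
\item In the single isogeny case, use a silent block of type zero. Here $\sum h_v=2$, and the non-zero torsion class gives $r\geq1$.
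\item In the full $2$-torsion case, fix $\lambda$ with $\lambda(\delta)=1$. Use one fixed and one varying inert block of type $\lambda$. Here $\sum h_v=4$, and the torsion classes give $r\geq2$.
\end{itemize}
By (\ref{step}), the resulting class $\delta_\ell$ has $s(A,\delta_\ell)\leq1$. By Lemmas \ref{split} and \ref{inert}, the prime $\ell$ below the varying block runs through a set of positive density. The value of the corank follows from (\ref{s-rk}) and Proposition \ref{admissible} iii).
\end{proof}

\section{The cubic resolvent}\label{parity-sec}
We now look for a cubic field $R$ which satisfies (\ref{R-cond}) and makes $\rk(E/R)$ even. Write $w$ for global root numbers. We use two known cases of the $2$-parity conjecture, which is the formula
\begin{equation}\label{2parity}
(-1)^{\rk(E/k)}=w(E/k).
\end{equation}
First, (\ref{2parity}) holds for every elliptic curve over a totally real field $k$. This is due to Monsky \cite{Mo} for $k=\Q$, and was completed in general by Green and Maistret \cite{GM}, after work of T.~and V.~Dokchitser and of Nekov\'a\v r. Second, (\ref{2parity}) holds whenever $k$ is a quadratic extension of a number field over which the curve is defined \cite{DD}.

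\subsection{Root number $+1$}
\begin{proposition}\label{even}
If $w(E/\Q)=1$, then there is a totally real cubic field $R$ satisfying (\ref{R-cond}) with $\rk(E/R)$ even.
\end{proposition}
\begin{proof}
Fix a prime $\ell_0\notin\Sigma$. By weak approximation on the coefficients of a cubic polynomial, there is a cubic field $R$ in which all places of $\Sigma$ split completely and $\ell_0$ factors as $\p\q^2$. Then $\ell_0$ divides $d_R$ exactly once. Local root numbers are $1$ at primes of good reduction, so $w(E/R)=w(E/\Q)^3=1$. Now apply (\ref{2parity}).
\end{proof}

\subsection{Root number $-1$}
By \cite{FH}, there are infinitely many square-free $d$ with $L(E^d,1)\neq0$. Fix one that is divisible by a prime $p_0\nmid6N$, and put $B=E^d$. By \cite{BFH}, there is an imaginary quadratic field $k$, in which all primes dividing $6Nd$ split, such that $L(B/k,s)$ has a simple zero at $s=1$. The only units of $k$ are $\pm1$. Also, $B$ does not have complex multiplication by $k$, since $k$ ramifies at a prime of good reduction.

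For square-free $c$ prime to $6Nd\,d_k$, let $H_c$ be the ring class field of $k$ of conductor $c$, and let $y_c\in B(H_c)$ be the usual Heegner point. By the Gross--Zagier formula \cite{GZ}, the point $y={\rm Tr}_{H_1/k}\,y_1$ has infinite order. If all primes dividing $c$ split in $k$, then the norm relations \cite[Proposition 3.10]{Da} give
\begin{equation}\label{norm-reln}
{\rm Tr}_{H_c/k}\,y_c=\prod_{q\mid c}\big(a_q(B)-2\big)\cdot y.
\end{equation}

\begin{lemma}\label{heegner}
For some $c$, there is a character $\chi$ of $\Gal(H_c/k)$ of order three such that the $\chi$-component of $y_c$ in $B(H_c)\otimes\C$ is non-zero.
\end{lemma}
\begin{proof}
Choose $j$ such that $y$ is not divisible by $3^j$ in $B(k)\otimes\Z_3$. The prime $p_0$ ramifies in $\Q(\sqrt d)$ but not in $k(E[3])$. So there are infinitely many primes $q$ which split completely in $k(E[3])$ and are inert in $\Q(\sqrt d)$. They satisfy $q\equiv1$ and $a_q(B)\equiv-2\pmod3$. Let $c$ be a product of $j$ such primes. The factor $u=\prod(a_q(B)-2)$ in (\ref{norm-reln}) is then prime to $3$.

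The abelian group $\Gal(H_c/k)$ contains $\prod_{q\mid c}\Z/(q-1)\Z$. So $H_c$ has a subfield $H$ with $\Gal(H/k)\simeq(\Z/3\Z)^j$. Put $P={\rm Tr}_{H_c/H}\,y_c$. If the lemma fails for this $c$, then $\sigma P-P$ is a torsion point for all $\sigma\in\Gal(H/k)$. Some element of inertia at $p_0$ acts as $-1$ on $B[3]$, so $B(k)[3]=0$. As $\Gal(H/k)$ is a $3$-group, we also have $B(H)[3]=0$. Hence $mP\in B(k)$ for an integer $m$ prime to $3$. Taking the trace to $k$ gives $3^j(mP)=muy$, contrary to the choice of $j$.
\end{proof}

\begin{proposition}\label{odd}
If $w(E/\Q)=-1$, then there is a complex cubic field $R$ satisfying (\ref{R-cond}) with $\rk(E/R)$ even.
\end{proposition}
\begin{proof}
Let $\tilde R$ be the cubic extension of $k$ cut out by the character $\chi$ of Lemma \ref{heegner}. It has Galois group $S_3$ over $\Q$. Let $R$ be a cubic subfield. Then $d_R$ is $d_k$ times a square, and $d_k$ is prime to $6N$. So $R$ is complex and satisfies (\ref{R-cond}).

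We use Kolyvagin's theorem in the form proved by Nekov\'a\v r \cite[Theorem 3.2]{Ne}. Suppose that $B$ does not acquire complex multiplication over an imaginary quadratic subfield of $\tilde R$, and that the $\chi$-component of a Heegner point is non-zero. Then the $\chi$-part of $B(\tilde R)$ has rank one, and the $\chi$-part of the Tate--Shafarevich group of $B$ over $\tilde R$ is finite. Both hypotheses hold here. So the two-dimensional irreducible representation of $S_3$ occurs exactly once in the $\Q_2$-representation dual to the $2^\infty$-Selmer group of $B$ over $\tilde R$. Taking invariants, we get
\begin{equation}\label{B-rank}
\rk(B/R)=\rk(B/\Q)+1.
\end{equation}
All primes of bad reduction of $E$ and $B$ split in $k$ and are prime to $c$. So the twists of both curves by $\chi$ over $k$ have root number $-1$. By Artin formalism, this says that
$$w(E/R)\,w(E/\Q)=w(B/R)\,w(B/\Q)=-1.$$
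Now apply (\ref{2parity}) to $E$ over $R(\sqrt d)$ and over $\Q(\sqrt d)$, and multiply the two formulas. We obtain
$$\rk(E/R)+\rk(B/R)+\rk(E/\Q)+\rk(B/\Q)\equiv0\pmod2.$$
By (\ref{B-rank}), the sum $\rk(E/R)+\rk(E/\Q)$ is odd. Since $\rk(E/\Q)$ is odd by (\ref{2parity}), the proposition follows.
\end{proof}

\section{The main theorem}\label{main-sec}
It remains to combine the last two sections, and to pass from ranks to groups of points.

\begin{theorem}\label{main-thm}
Let $E$ be any elliptic curve over $\Q$. There are a cubic field $R$ and a constant $\kappa>0$ such that, for all large $X$, at least $\kappa X^{1/2}/\log X$ pairwise non-isomorphic $S_4$-fields $K$ with cubic resolvent $R$ and $|d_K|\leq X$ satisfy
$$E(K)=E(\Q)\qquad\text{and}\qquad\rk(E/K)=\rk(E/\Q).$$
These fields can be taken totally real if $w(E/\Q)=1$, and with exactly two real places if $w(E/\Q)=-1$.
\end{theorem}
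\begin{proof}
Choose $R$ by Proposition \ref{even} or \ref{odd}. Let $\delta=\delta_\ell$ be one of the classes of Theorem \ref{small-thm}, so that $\rk(E^\delta/R)=0$. Let $K=K_\delta$ and $\tilde K=\tilde K_\delta$ be as in Lemma \ref{quartic}. By that lemma, $E$ has the same rank and the same Selmer corank over $K$ as over $\Q$. If $R$ is totally real, then so is $K$, since $\delta$ is totally positive. If $R$ is complex, then complex conjugation is a transposition in $S_4$, and $K$ has two real places.

The prime $\ell$ is odd and unramified in $\tilde R$, and $\delta$ has odd valuation at a prime above it. So each inertia group above $\ell$ in $\Gal(\tilde K/\Q)$ is generated by a double transposition $\tau$. By conjugation, all three double transpositions occur in this way.

Let $P\in E(K)$. A non-zero multiple of $P$ lies in $E(\Q)$, so $\tau P-P$ is a torsion point. It reduces to zero at a prime above $\ell$ with inertia group $\langle\tau\rangle$. The curve has good reduction there, and the ramification index is $2<\ell-1$, so the kernel of reduction is torsion-free. Hence $\tau P=P$. The double transpositions and $\Gal(\tilde K/K)$ together generate $S_4$, and therefore $P\in E(\Q)$.

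Finally, $K$ is unramified outside $S_1\cup\{\ell\}$, and the $\ell$-part of $d_K$ is $\ell^2$. So $|d_K|\leq C\ell^2$ with $C$ independent of $\ell$, and distinct primes $\ell\notin S_1$ give non-isomorphic fields. The primes $\ell$ have positive density, and the count follows.
\end{proof}

\end{document}
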